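# The $L^2$-Dolbeault resolution on a singular space by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Watanabe's $L^2$-Dolbeault resolution theorem, at full strength, directly from the Bochner–Kodaira inequality for compactly supported forms. The proof uses no complete metric and cites no $L^2$ existence theorem. It occupies Sections 2 and 3. Section 4 applies the same lemmas to recover the comparison with a desingularization and Nadel vanishing on weakly pseudoconvex spaces.

## 1. The theorem, earlier proofs, and what is new

Let $X$ be a reduced, second countable complex space of pure dimension $n$. As in [W], smooth functions, plurisubharmonic (psh) functions and metrics on $X$ are locally restrictions of such objects under embeddings in $\mathbb C^N$.

Let $E$ be a holomorphic vector bundle with a smooth metric $h_E$. Let $L$ be a holomorphic line bundle with a singular metric $h$. Locally $h=e^{-\varphi}$, and we assume that $\varphi$ is locally integrable and quasi-psh, that is, psh plus smooth.

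Let $\omega_X^{GR}(h)$ be the sheaf of holomorphic $n$-forms $s$ on the regular locus for which $i^{n^2}s\wedge\bar s\,e^{-\varphi}$ is locally integrable on $X$. Put
$$\mathcal F=\omega_X^{GR}(h)\otimes\mathcal O_X(E\otimes L).$$
Let $\mathscr L^q(U)$ consist of the $E\otimes L$-valued $(n,q)$-forms $u$ on $U_{\rm reg}$ such that $u$ and $\bar\partial u$ are square integrable on $K\cap U_{\rm reg}$ for every compact $K\subset U$. Here $\bar\partial$ is taken in distributions on $U_{\rm reg}$. Norms use $h_E\otimes h$ and any Hermitian metric on $X$.

**Main Theorem** ([W, Theorem 1.1]). *The sheaves $\mathscr L^q$ are fine, and*
$$0\to\mathcal F\to\mathscr L^0\xrightarrow{\bar\partial}\mathscr L^1\xrightarrow{\bar\partial}\mathscr L^2\to\cdots$$
*is exact. Hence $H^q(X,\mathcal F)\cong H^q(\Gamma(X,\mathscr L^\bullet))$ for all $q\ge0$.*

**Earlier results.** The untwisted case is due to Pardon–Stern [PS], and the case of smooth metrics to Ruppenthal [R]. Shentu–Zhao [SZ] obtained versions with singular metrics. The statement above is Watanabe's.

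The main difficulty is that the metric on $X_{\rm reg}$ is incomplete. All the proofs I know deal with this in three steps, either explicitly or through a citation:

1. Construct a complete Kähler metric on a local regular locus.
2. Solve $\bar\partial$ for complete metrics, using the Andreotti–Vesentini density theorem.
3. Return to the given metric by comparing norms and taking a limit.

The proof in [W] uses [D1, Théorèmes 1.5 and 5.1] for these steps. It therefore also rests on Demailly's regularization theorem [D1, Théorème 9.1]. It uses desingularization in degree zero.

**What is new.** We remove all three steps. We minimize $\|u\|^2+\tau^{-1}\|f-\bar\partial u\|^2$ and apply the Bochner–Kodaira inequality to a cutoff of the residual. Where the gradient of the cutoff is small, the penalty term absorbs the error. Elsewhere, a psh weight absorbs it. The Kähler metric never changes, and a single weak limit handles both the incompleteness and the singularities of $h$. The only smoothing needed is ordinary convolution, and no desingularization is used.

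**Credit.** The statements of Lemmas 1–3 are classical; see [D1]. Deleting a hypersurface to obtain a Stein manifold is a standard device. Choosing a convex weight after the cutoffs comes from Hörmander's three-weight method [H, Chapters IV–V]. Approximate solutions appear in [D1], and the minimization is Tikhonov regularization. The contribution is the short proof obtained by combining these ideas. My comparison is with the proofs I know, as I could not search the literature.

## 2. Two lemmas

Let $(M,\omega)$ be a Kähler manifold of dimension $n$, and let $q\ge1$. For a real $(1,1)$-form $\theta$, let $B_\theta=[\theta,\Lambda_\omega]$ act on $(n,q)$-forms. In an orthonormal coframe diagonalizing $\theta$, it multiplies $dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$ by $\sum_{i\in J}\theta_i$. In particular, $B_\omega=q$.

Suppose a holomorphic bundle $F$ has a smooth metric with curvature at least $\theta\otimes{\rm Id}$ in Nakano's sense. The **Bochner–Kodaira–Nakano inequality** says that
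$$(B_\theta w,w)\le\|\bar\partial w\|^2+\|\bar\partial^*w\|^2\tag{1}$$
for every *compactly supported* $F$-valued $(n,q)$-form $w$ with $w,\bar\partial w,\bar\partial^*w\in L^2$. Here $(\cdot,\cdot)$ is the $L^2$ product and $\bar\partial^*$ is the formal adjoint. For smooth $w$ this is integration by parts [D2, Chapter VII], and Friedrichs mollification gives the stated form.

For the Main Theorem, the reader may take $F$ trivial and $\theta=\omega$.

**Lemma 1.** *Suppose $M$ has a smooth strictly psh exhaustion $\Psi$. Let $H_0$ be a smooth metric on $F$, and let smooth functions $\varphi_j$ decrease to an almost everywhere finite function $\varphi$. Suppose that all the metrics $H_j=H_0e^{-\varphi_j}$, $j\ge1$, have Nakano curvature at least $\theta\otimes{\rm Id}$, where $\theta>0$ is continuous. Put $H=H_0e^{-\varphi}$.*

*If $f$ is a $\bar\partial$-closed $F$-valued $(n,q)$-form with $\|f\|_H<\infty$ and $A:=(B_\theta^{-1}f,f)_H<\infty$, then $\bar\partial u=f$ has a solution with $\|u\|_H^2\le A$.*

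*Proof.* Fix $j$ and put $\tau=1/j$.

**The cutoff and the weight.** Choose $c\ge j$ with $\int_{\{\Psi>c\}}|f|_H^2\le\tau^2$. Choose $\chi\in C_c^\infty(M,[0,1])$ equal to $1$ on $\{\Psi\le c\}$.

Let $\lambda$ be a smooth convex function that vanishes on $(-\infty,c]$ and has $\lambda'>0$ on $(c,\infty)$. Put $\eta=k\lambda(\Psi)$ with $k>0$, and let $V\ge0$ be the least eigenvalue of $i\partial\bar\partial\eta$. For large $k$,
$$(2+\tau^{-1})|\bar\partial\chi|^2\le\tau+V\chi^2\quad\text{on }M.\tag{2}$$
Indeed, the set where the left side is at least $\tau$ is compact. On that set $d\chi\ne0$, so $0<\chi<1$ and $\Psi>c$. There $V\chi^2$ is $k$ times a fixed positive continuous function.

Until the last step, all norms and adjoints refer to the smooth metric $H_je^{-\eta}\le H$. In particular,
$$(B_\theta^{-1}f,f)\le A,\qquad\|(1-\chi)f\|\le\tau.$$

**Least squares.** The distributional operator $\bar\partial$ has closed graph in $L^2\oplus L^2$. Orthogonal projection of $(0,f)$ onto this graph gives a minimizer $u$ of
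$$\|u\|^2+\tau^{-1}\|f-\bar\partial u\|^2.$$
Put $v=(f-\bar\partial u)/\tau$, so that $\bar\partial v=0$. Orthogonality says that $(u,w)=(v,\bar\partial w)$ whenever $w,\bar\partial w\in L^2$. Taking test forms $w$ gives $\bar\partial^*v=u$. Taking $w=u$ gives
$$I:=\|u\|^2+\tau\|v\|^2=(v,f).\tag{3}$$

**The estimate.** Both $\bar\partial(\chi v)$ and $\bar\partial^*(\chi v)-\chi u$ are bounded pointwise by $|\bar\partial\chi||v|$. The curvature is at least $\theta+V\omega$. Thus (1), applied to $\chi v$, gives
$$(B_\theta\chi v,\chi v)+\int V\chi^2|v|^2\le(1+\tau)\|u\|^2+(2+\tau^{-1})\int|\bar\partial\chi|^2|v|^2.$$
By (2), it follows that $(B_\theta\chi v,\chi v)\le(1+\tau)I$. Now (3) and Cauchy–Schwarz give
$$I=(\chi v,f)+(v,(1-\chi)f)\le\sqrt{(1+\tau)IA}+\tau\|v\|.$$
Since $\tau\|v\|\le\sqrt{\tau I}$, we obtain
$$\|u\|\le\sqrt I\le\sqrt{(1+\tau)A}+\sqrt\tau,\qquad\|f-\bar\partial u\|\le\sqrt{\tau I}.\tag{4}$$

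**The limit.** Call this minimizer $u_j$. Fix a compact set $K$ and an index $i\ge1$. For large $j$, the metric used in (4) equals $H_j\ge H_i$ on $K$. Hence $(u_j)$ is bounded in $L^2_{\rm loc}$, and $\bar\partial u_j\to f$ in $L^2_{\rm loc}$.

A subsequence converges weakly in $L^2_{\rm loc}$ to a form $u$. It satisfies $\bar\partial u=f$ and $\int_K|u|_{H_i}^2\le A$ for all $K$ and $i$. Monotone convergence gives $\|u\|_H^2\le A$. ∎

**Lemma 2.** *Let $g$ be a holomorphic function with nowhere dense zero set on a complex manifold. If $u,f$ are $L^2_{\rm loc}$ forms and $\bar\partial u=f$ off $\{g=0\}$, then $\bar\partial u=f$ everywhere.*

*Proof.* Work in local coordinates. Let $\kappa_\delta=\kappa(|g|^2/\delta)$, where $\kappa$ is smooth, equals $0$ on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. Then
$$|\bar\partial\kappa_\delta|^2\le C\frac{\delta|dg|^2}{(|g|^2+\delta)^2}=C'\Delta\log(|g|^2+\delta).$$
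The logarithms are bounded in $L^1_{\rm loc}$ as $\delta\to0$. Integration against test functions therefore shows that $\bar\partial\kappa_\delta$ is bounded in $L^2_{\rm loc}$. It is supported in $\{|g|^2\le2\delta\}$, so Cauchy–Schwarz gives $\bar\partial\kappa_\delta\wedge u\to0$ in $L^1_{\rm loc}$. Let $\delta\to0$ in $\bar\partial(\kappa_\delta u)=\kappa_\delta f+\bar\partial\kappa_\delta\wedge u$. ∎

## 3. Proof of the Main Theorem

Smooth functions on $X$ have locally bounded differentials, so they act on $\mathscr L^q$ by multiplication. Hence these sheaves are fine.

The weights of $h$ are locally bounded above, so weighted $L^2$ forms are also locally $L^2$ without the weight. A closed section of $\mathscr L^0$ is therefore holomorphic on the regular locus. For a scalar $(n,0)$-form $s$, the density $|s|^2dV$ is a fixed multiple of $i^{n^2}s\wedge\bar s$. Thus the kernel in degree zero is $\mathcal F$, by definition.

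Now let $f$ be a closed section of $\mathscr L^q$ near $x\in X$, with $q\ge1$. Trivialize $E$ and $L$, and embed a neighbourhood of $x$ in $\mathbb C^N$ with $x=0$. Changing the metrics by bounded factors, we may assume that:

- the metric on $X$ is $\omega=i\partial\bar\partial|z|^2$;
- $h_E$ is constant;
- $\varphi$ is the restriction of a psh function on an ambient ball.

Choose a holomorphic germ $g$ that vanishes on $X_{\rm sing}$ but does not vanish identically on any irreducible component of $(X,x)$. It exists by prime avoidance, since no component lies in $X_{\rm sing}$. For small $r$, all the data are defined near the closure of $U=X\cap\{|z|<r\}$, and $\{g=0\}$ is nowhere dense in $U$.

The set $M=U\setminus\{g=0\}$ is a manifold, with the strictly psh exhaustion
$$\Psi=\frac1{|g|^2}+\frac1{r^2-|z|^2}.$$
Convolution in $\mathbb C^N$ gives smooth psh functions $\varphi_j$ decreasing to $\varphi$ at every point of $\{|z|<r\}$, hence on $M$.

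Apply Lemma 1 with the weights $\varphi_j+|z|^2$ and $\theta=\omega$. Since $|z|^2$ is bounded, we obtain $u$ with
$$\bar\partial u=f\ \text{ on }M,\qquad\int_M|u|^2e^{-\varphi}\,dV_\omega<\infty.$$
By Lemma 2, the equation holds on $U_{\rm reg}$. Hence $u\in\mathscr L^{q-1}(U)$, which proves exactness. A fine resolution computes sheaf cohomology, so the isomorphism follows. ∎

## 4. The two companion theorems

The Main Theorem is now proved. This section recovers Theorems 1.2 and 1.4 of [W]. I do not reprove the auxiliary estimate [W, Theorem 1.3] in its full generality, which is not needed here, or the Moishezon applications.

We use the following published facts, in this section only.

**(a) Desingularization** [BM]. The canonical desingularization $\pi:\tilde X\to X$ is proper and is an isomorphism over $X_{\rm reg}$. The set $D=\pi^{-1}(X_{\rm sing})$ is a divisor. Over $W\Subset X$, the map is a finite composition of blow-ups, so some effective divisor $D'$ supported in $D$ has $\mathcal O(-D')$ relatively positive.

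Consequently, given a Hermitian metric $\omega$ on $X$, there are a quasi-psh function $\psi\le0$, smooth off $D$, and a Hermitian metric $\gamma$ on $\pi^{-1}(W)$ with
$$\pi^*\omega+i\partial\bar\partial\psi\ge\gamma.$$
Take $\psi=\delta\log|s_{D'}|^2$ and $\gamma=\pi^*\omega+\delta\, i\Theta_{\mathcal O(-D')}$ with $\delta$ small. If $\omega$ is Kähler, so is $\gamma$.

**(b) Strong openness and coherence** [GZ, N]. For quasi-psh functions $\varphi,\psi$ on a manifold and a compact set $K$, the multiplier ideals $\mathscr I(\varphi+\delta\psi)$ and $\mathscr I(\varphi)$ agree near $K$ for small $\delta>0$.

**(c) Stein manifolds** [H, DG]. A manifold is Stein exactly when it has a smooth strictly psh exhaustion. It then embeds in some $\mathbb C^N$ as a holomorphic retract of a neighbourhood.

**(d) Integrability** [S]. If $\varphi$ is psh, then $e^{-\varphi}$ is integrable near every point where $\varphi$ is finite.

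### 4.1 Comparison with the desingularization

Let $\tilde{\mathscr L}^\bullet$ be the complex on $\tilde X$ defined by the pulled-back bundles and their metrics. Put $\tilde{\mathcal F}=K_{\tilde X}\otimes\pi^*(E\otimes L)\otimes\mathscr I(\pi^*h)$.

**Theorem B** ([W, Theorem 1.2]). *The complex $\pi_*\tilde{\mathscr L}^\bullet$ is a fine resolution of $\mathcal F\cong\pi_*\tilde{\mathcal F}$. Hence $H^q(X,\mathcal F)\cong H^q(\tilde X,\tilde{\mathcal F})$ for all $q\ge0$.*

*Proof.* Fineness follows as before. The $L^2$ norm of an $(n,0)$-form does not depend on the metric of the base, so properness and Lemma 2 give $\mathcal F\cong\pi_*\tilde{\mathcal F}$.

Let $f$ be a closed section of $\tilde{\mathscr L}^q$ near $\pi^{-1}(x)$, with $q\ge1$. Use the local setting of Section 3, and take $\psi,\gamma$ from (a). By (b) and the Main Theorem, the weights $\pi^*\varphi+\delta\psi$ and $\pi^*\varphi$ give fine resolutions of the same sheaf near the fibre. The inclusion between these resolutions induces an isomorphism on cohomology. After subtracting an exact form and shrinking $U$, we may therefore assume that $f$ is $L^2$ on $\pi^{-1}(U)$ for the weight $\pi^*\varphi+\delta\psi$.

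Apply Lemma 1 on $M\cong\pi^{-1}(M)$ with Kähler metric $\gamma$, weights $\varphi_j+\delta(|z|^2+\psi)$, and $\theta=\delta\gamma$. Since $\psi\le0$, the solution is $L^2$ for the weight $\pi^*\varphi$. Lemma 2 extends the equation to $\pi^{-1}(U)$, proving exactness.

Both cohomology groups are now computed by $\Gamma(\tilde X,\tilde{\mathscr L}^\bullet)$. ∎

### 4.2 Nadel vanishing

**Theorem C** ([W, Theorem 1.4]). *Suppose $X$ has a smooth psh exhaustion $\Psi$, the local weights of $h$ are strictly psh, and $h_E$ is Nakano semipositive on $X_{\rm reg}$. Then $H^1(X,\mathcal F)=0$. If $X$ is Kähler, then $H^q(X,\mathcal F)=0$ for all $q\ge1$.*

Write $X_c=\{\Psi<c\}$. For the non-Kähler assertion, [W] chooses a complete Kähler metric on $(X_c)_{\rm reg}$. Such a metric need not exist: take $X=X_c$ to be a non-projective Moishezon manifold. We avoid this gap by again deleting a hypersurface.

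**Lemma 3.** *On a Stein manifold $M$ with Hermitian metric $\omega$, let $E$ be Nakano semipositive and let $i\Theta_{L,h}\ge\varepsilon\omega$, with $\varepsilon>0$ continuous. Suppose that $\omega$ is Kähler or $q=1$. Then every closed $E\otimes L$-valued $(n,q)$-form $f$ with $A:=\int|f|^2/(q\varepsilon)<\infty$ equals $\bar\partial u$ for some $u$ with $\|u\|^2\le A$.*

*Proof.* Put $\theta=\varepsilon\omega$, so that $A=(B_\theta^{-1}f,f)$. If $q=1$, diagonalization gives $A=\int|f|^2_\theta\,dV_\theta$. In this case neither $A$ nor $\|u\|$ depends on $\omega$ once $\theta$ is fixed. We may therefore always assume that $\omega$ is Kähler.

Write $h=h_0e^{-\varphi}$ with $h_0$ smooth. Let $R$ be a retraction as in (c), and let $M'\Subset M$ be Stein. Near $\overline{M'}$ in $\mathbb C^N$, the function $\varphi\circ R+C|z|^2$ is psh for large $C$. Convolve it, subtract $C|z|^2$, and restrict to $M'$. This gives smooth functions $\varphi_j\downarrow\varphi$.

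The convolutions of the continuous form $R^*(\theta-i\Theta_{h_0})$ converge locally uniformly. Hence, for any $\delta\in(0,1)$ and large $j$, the metric $h_0e^{-\varphi_j}$ has curvature at least $(1-\delta)\theta$ on $M'$. Apply Lemma 1 there, and take a weak limit as $M'\uparrow M$ and $\delta\to0$. ∎

**Lemma 4.** *Under the hypotheses of Theorem C, each $(X_c)_{\rm reg}$ has a nowhere dense analytic subset whose complement is Stein.*

*Proof.* It suffices to treat one connected component $Y$ of $\pi^{-1}(X_c)$. By (a), applied with a small multiple of $\omega$, the metric $\tilde h=\pi^*h\,e^{-\psi}$ has curvature at least a Hermitian metric $\gamma$ near the compact set $\overline Y$.

*Step 1: solving for large curvature.* We claim that there is $m_0$ with the following property. For any line bundle on $Y$ with a singular metric of curvature at least $m_0\gamma$, every closed $L^2$ form $f$ of type $(n,1)$ equals $\bar\partial u$ with $\|u\|\le\|f\|$.

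Cover $\overline Y$ by finitely many coordinate balls $U_\alpha$, with a partition of unity $\rho_\alpha$. Each $Y\cap U_\alpha$ is Stein, so Lemma 3 gives local solutions with $\|u_\alpha\|\le m_0^{-1/2}\|f\|$. For large $m_0$, both
$$u'=\sum\rho_\alpha u_\alpha\qquad\text{and}\qquad f-\bar\partial u'=-\sum\bar\partial\rho_\alpha\wedge u_\alpha$$
have norm at most $\|f\|/2$. The remainder is closed. Iterating and summing proves the claim.

*Step 2: sections.* For $x\in Y$, take coordinates $\zeta$ centred at $x$ and defined for $|\zeta|<1$, obtained from a finite atlas by translation and a fixed dilation. Let $\chi_x=\chi(\zeta)$ for a fixed cutoff $\chi$ supported in the unit ball and equal to $1$ near $0$. Then
$$\ell_x=(n+1)\chi_x\log|\zeta|^2\le0$$
satisfies $i\partial\bar\partial\ell_x\ge-C\gamma$, with $C$ independent of $x$.

Fix an integer $m\ge m_0+C$. Let $\mathcal H$ be the Hilbert space of holomorphic $\pi^*L^m$-valued $n$-forms on $Y$ that are $L^2$ for $\tilde h^m$.

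Let $a$ be a smooth $\pi^*L^m$-valued $(n,0)$-form, holomorphic near $x$, with $a,\bar\partial a\in L^2$. Solve $\bar\partial u=\bar\partial a$ by Step 1 for the metric $\tilde h^me^{-\ell_x}$. The pole forces the 1-jet of $u$ to vanish at $x$. Thus $\sigma=a-u\in\mathcal H$ has the same 1-jet as $a$ at $x$, and
$$\|\sigma\|\le\|a\|+\|e^{-\ell_x/2}\bar\partial a\|.$$

By (d), we can apply this at one point to a form $a$ of small support with $a(x)\ne0$. This gives a nonzero $s\in\mathcal H$. Next, at any $x$ with $s(x)\neq0$, apply it to $a=\chi_x\zeta_is$. This gives $\sigma_i\in\mathcal H$ with $d(\sigma_i/s)=d\zeta_i$ at $x$ and with norm bounded independently of $x$.

*Step 3: the exhaustion.* Let $(e_\nu)$ be an orthonormal basis of $\mathcal H$. By the Cauchy estimates, $\Phi=\sum|e_\nu/s|^2$ is smooth on $\{s\ne0\}$. Its Levi form on a vector $\xi$ is
$$\sum_\nu|\xi(e_\nu/s)|^2=\sup_{\|\sigma\|\le1}|\xi(\sigma/s)|^2.$$
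Step 2 therefore gives $i\partial\bar\partial\Phi\ge b\gamma$ for a constant $b>0$.

Let $t=s\otimes s_D$, where $s_D$ defines $D$. Measure $t$ with a smooth metric defined near $\overline Y$. Off $\{t=0\}$, the Levi form of $\log(1+|t|^{-2})$ is at least $-C'\gamma$, because $y\mapsto\log(1+e^y)$ is convex with slope in $[0,1]$. For large $k$, the function
$$k\Phi+\log(1+|t|^{-2})+\frac1{c-\Psi\circ\pi}$$
is thus a strictly psh exhaustion of $Y\setminus\{t=0\}$. Since $\pi$ is an isomorphism off $D$, the lemma follows. ∎

*Proof of Theorem C.* Choose a Hermitian metric $\omega$ on $X$, Kähler if $q>1$. Strict plurisubharmonicity and a partition of unity give a continuous $\varepsilon>0$ on $X$ with $i\Theta_{L,h}\ge\varepsilon\omega$ on $X_{\rm reg}$.

Let $f\in\Gamma(X,\mathscr L^q)$ be closed. Replace $h$ by $he^{-\lambda(\Psi)}$, where $\lambda$ is smooth, convex and increases so fast that $A=\int|f|^2/(q\varepsilon)<\infty$. This preserves the sheaves and the curvature bound.

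Lemmas 4, 3 and 2 give solutions of $\bar\partial u_c=f$ on $(X_c)_{\rm reg}$ with $\|u_c\|^2\le A$. Extend them by zero and take a weak limit as $c\to\infty$. The limit lies in $\Gamma(X,\mathscr L^{q-1})$ and solves $\bar\partial u=f$. The Main Theorem now gives $H^q(X,\mathcal F)=0$. ∎
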